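\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Profiling and Endogenous Valuation: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nguyen and Tan (2026) characterize the payoffs that can arise when a monopolist observes a signal about a buyer's cost of raising his own valuation. I give a short, self-contained proof of their theorem. The idea is to fix the seller's payoff first, and to let just enough types invest that a uniform high price would earn it. One chain of inequalities then bounds the buyer's payoff, and one closed-form signal attains every payoff up to the bound. No analysis of the Pareto frontier is needed.
\end{abstract}

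\section{Introduction}

A buyer who expects to be profiled may think twice before making a product more valuable to himself. Whatever the seller learns about him can be used to price away the return on his effort. Her information therefore affects the size of the surplus as well as its division.

\citet{NT} (hereafter NT) study this problem for a buyer (he) who can raise his valuation from $L$ to $H$ at a private cost, and a seller (she) who sees a signal of that cost. Their Theorem 1 identifies every payoff pair that arises in equilibrium under some signal. This paper gives a simpler proof of that theorem, with no additional assumptions.

NT's proof has three stages. First, they derive a surplus constraint and a hold-up risk constraint, which involve the payoffs and an unknown investment level. Second, they show that these constraints suffice, using two cutoffs that are obtained by intermediate-value arguments and must be correctly ordered. Third, they eliminate the investment level. To do so, they show by perturbation that both constraints bind on the Pareto frontier, establish the converse and locate the endpoints in two lemmas, and then fill in the region below the frontier.

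I start instead from the seller's payoff $u_S$ and use a single cutoff throughout: the $u_S/H$ quantile of the cost distribution. If the types below this cutoff invest, a uniform price of $H$ earns exactly $u_S$. Comparing an arbitrary equilibrium with this investment rule bounds the buyer's payoff directly (Proposition \ref{prop:bound}). No unknown is left to eliminate, so the third stage disappears.

The same cutoff shortens the construction (Proposition \ref{prop:construction}). Since a uniform high price already gives the seller her target payoff, it is enough to add discounts that \emph{break even} for her and are worth the right amount to the buyer. This takes two linear equations, each in one unknown. The break-even property then delivers the seller's payoff and both of her incentive constraints at once.

\paragraph*{Related Literature.}

The model and the theorem are NT's. So are the two economic observations behind the bound: a noninvestor cannot be offered the low price too often, and the seller can always charge $H$. Like them, I check the seller's incentives against the two uniform prices. Their online appendix describes the equilibria on the Pareto frontier, in which the seller is indifferent after the low signal. What is new here is to maintain this indifference over the whole attainable set, so that one cutoff, read off from $u_S$, serves both directions of the proof.

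Market segments that leave the seller indifferent between prices are the main tool of \citet{BBM}, who treat fixed valuations. Random prices that leave the buyer indifferent about a hidden investment appear in \citet{Gul}. \citet{Ichihashi} studies a related design problem in which the police receive signals about potential offenders' types. The pointwise comparison in (\ref{eq:bound}) below is the familiar one from the lemma of \citet{NP}. No result from these papers is assumed.

\section{Model}

The model is that of NT.

\paragraph{Primitives.}

Both players are risk neutral and have outside option zero. The seller can supply one unit at no cost. The unit is worth $L>0$ to the buyer unless he invests, in which case it is worth $H=L+\gamma$. Investing costs $c$, which only the buyer knows. Its distribution $F$ has a positive, continuous density $f$ on $[\underline c,\bar c]$, where $0<\underline c<\bar c<\gamma$.

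\paragraph{Profiling.}

A signal structure consists of a finite set of signals and, for each type $c$, a probability $\pi_s(c)$ of each signal $s$. Investment is hidden from the seller and has no effect on the signal.

\paragraph{Timing.}

Knowing the signal structure and his type, the buyer decides whether to sink the investment cost. The seller then sees the signal and names a price $p\in\{L,H\}$.\footnote{Under any belief, every other price earns strictly less than one of these two.} Trade takes place if $p$ does not exceed the buyer's valuation.

\paragraph{Equilibrium.}

Both players may randomize. A pair $(u_B,u_S)$ is \emph{attainable} if it gives the buyer's and the seller's expected payoffs in a Bayes--Nash equilibrium under some signal structure. Not investing earns the buyer $0$, charging $L$ earns the seller $L$, and no price exceeds $H$. Attention can therefore be confined to pairs with
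\begin{equation}
u_B\ge 0\qquad\text{and}\qquad L\le u_S\le H. \label{eq:range}
\end{equation}

\section{Main Results}

\subsection{Attainable Payoffs}

For a cutoff $\tau\in[\underline c,\bar c]$, let $T$ be the indicator of the event $c\le\tau$, and put
\[
A(\tau):=\E[Tc],\qquad B(\tau):=\frac{L}{\gamma}\,\E[(1-T)c],\qquad \xi(\tau):=B(\tau)-A(\tau).
\]
This is NT's function $\xi$, which they define through the identity
\[
SW(\tau):=\E\Big[T(H-c)+(1-T)\frac{Lc}{\gamma}\Big]=HF(\tau)+\xi(\tau).
\]
Given a pair satisfying (\ref{eq:range}), the cutoff will always be the one determined by
\begin{equation}
HF(\tau)=u_S. \label{eq:cutoff}
\end{equation}

Consider any equilibrium with payoffs $(u_B,u_S)$. Let $I$ be the indicator that the buyer invests, and let $q(c)$ be the probability that type $c$ is offered $L$. Investing pays him $\gamma q(c)-c$ and not investing pays $0$, so $q(c)\le c/\gamma$ almost surely on $\{I=0\}$. An investor always trades, while a noninvestor trades with probability $q(c)$. Hence
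\[
u_B+u_S\le\E\Big[I(H-c)+(1-I)\frac{Lc}{\gamma}\Big].
\]
Subtracting $SW(\tau)=u_S+\xi(\tau)$ and using $H-c-Lc/\gamma=H(1-c/\gamma)$ gives the first inequality in
\begin{equation}
u_B-\xi(\tau)\ \le\ H\,\E\Big[(I-T)\Big(1-\frac{c}{\gamma}\Big)\Big]\ \le\ H\Big(1-\frac{\tau}{\gamma}\Big)\E[I-T]\ \le\ 0. \label{eq:bound}
\end{equation}
The second holds pointwise, because $I-T\le0$ when $c\le\tau$ and $I-T\ge0$ when $c>\tau$. The third holds because $\tau<\gamma$ and the seller could always charge $H$, so that $H\E[I]\le u_S=H\E[T]$.

The bound in (\ref{eq:bound}) turns out to be the only restriction on payoffs.

\begin{prop}\label{prop:bound}
Let $(u_B,u_S)$ satisfy (\ref{eq:range}), and define $\tau$ by (\ref{eq:cutoff}). The pair is attainable if and only if $u_B\le\xi(\tau)$.
\end{prop}

Necessity has just been shown. Sufficiency is Proposition \ref{prop:construction} in Subsection \ref{sec:attain}.

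NT's theorem is the same inequality solved for $u_S$. The function $\xi$ is continuous and strictly decreasing, since $A$ rises and $B$ falls with the cutoff, and $\xi(\bar c)=-\E[c]<0$. So one can define, as NT do,
\[
\tau_B^*:=F^{-1}(L/H),\qquad \bar U_S(u_B):=HF\big(\xi^{-1}(u_B)\big)\quad\text{for }0\le u_B\le\xi(\tau_B^*).
\]

\begin{thm}[NT, Theorem 1]\label{thm:main}
The attainable pairs $(u_B,u_S)$ are exactly those with
\[
0\le u_B\le\xi(\tau_B^*)\qquad\text{and}\qquad L\le u_S\le\bar U_S(u_B).
\]
\end{thm}

\begin{proof}
Attainability and the displayed conditions each imply (\ref{eq:range}), so assume it. Then (\ref{eq:cutoff}) gives $\tau\ge\tau_B^*$. As $\xi$ is strictly decreasing, $u_B\le\xi(\tau)$ holds if and only if $u_B\le\xi(\tau_B^*)$ and $\tau\le\xi^{-1}(u_B)$. The last inequality says that $u_S\le\bar U_S(u_B)$. Now apply Proposition \ref{prop:bound}.
\end{proof}

\subsection{Attaining the Payoffs}\label{sec:attain}

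Fix a pair satisfying (\ref{eq:range}) and $u_B\le\xi(\tau)$, with $\tau$ given by (\ref{eq:cutoff}). Write $A$ and $B$ for $A(\tau)$ and $B(\tau)$. If the types below $\tau$ invest, they spend $A$ in total, so they must receive discounts worth $R:=A+u_B$. This amount satisfies
\[
A\ \le\ R\ \le\ B\ \le\ L\big(1-F(\tau)\big)\ \le\ \gamma F(\tau).
\]
The four inequalities come, in order, from $u_B\ge0$, $u_B\le\xi(\tau)$, $c<\gamma$, and $HF(\tau)\ge L$. Thus $R$ lies in both $[A,\gamma F(\tau)]$ and $[0,B]$, and there are weights $\alpha,\beta\in[0,1]$ with\footnote{Explicitly, $\alpha=u_B/(\gamma F(\tau)-A)$ and $\beta=R/B$. The denominators are positive because $F(\tau)>0$ gives $0<A<\gamma F(\tau)$, and $B\ge A$.}
\begin{equation}
(1-\alpha)A+\alpha\gamma F(\tau)\ =\ R\ =\ \beta B. \label{eq:weights}
\end{equation}
Take two signals, labeled $L$ and $H$, and set
\begin{equation}
\pi_L(c)=1-\pi_H(c)=
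\begin{cases}
(1-\alpha)\,c/\gamma+\alpha & \text{if } c\le\tau,\\
\beta\,c/\gamma & \text{if } c>\tau.
\end{cases} \label{eq:signal}
\end{equation}

\begin{prop}\label{prop:construction}
Under (\ref{eq:signal}), it is an equilibrium for the buyer to invest exactly when $c\le\tau$ and for the seller to charge the price named by her signal. The payoffs are $(u_B,u_S)$.
\end{prop}

\subsubsection*{Proof of Proposition \ref{prop:construction}.}

\begin{proof}
By (\ref{eq:weights}) and (\ref{eq:signal}),
\begin{equation}
\underbrace{\gamma\,\E[T\pi_L(c)]}_{\text{discounts to investors}}\ =\ R\ =\ \underbrace{L\,\E[(1-T)\pi_L(c)]}_{\text{revenue from noninvestors}}. \label{eq:even}
\end{equation}

\textbf{Buyer optimality and payoff.} The return to investing, $\gamma\pi_L(c)-c$, is nonnegative for $c\le\tau$ and nonpositive for $c>\tau$. The cutoff rule is therefore optimal, and it pays $R-A=u_B$.

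\medskip

\textbf{Seller optimality and payoff.} Charging $H$ after both signals earns $HF(\tau)=u_S$. By (\ref{eq:even}), cutting the price after signal $L$ changes this profit by zero. Cutting it after both signals changes it by $L-u_S\le0$. Profit is additive across signals, so the cut after signal $H$ accounts for all of that change. Following the signal is therefore optimal, and it earns $u_S$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\bigskip

The construction differs from NT's in which constraint it holds tight. They use the least investment that generates surplus $u_B+u_S$, and they always offer a noninvestor the low price with probability $c/\gamma$. Proposition \ref{prop:construction} uses the most investment compatible with $u_S$, and it disposes of any excess surplus by serving noninvestors less often ($\beta<1$). This is why the cutoff need not move when $u_B$ does.

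The facts that NT establish on the way to the theorem can now be read off from it. Since $\bar U_S$ is strictly decreasing, its graph is the Pareto frontier. The frontier is nondegenerate because
\[
\xi(\tau_B^*)=\frac{L}{H}\Big(\E[c\mid c>\tau_B^*]-\E[c\mid c\le\tau_B^*]\Big)>0.
\]
Their Proposition 1 characterizes attainability by the existence of some $t$ with $SW(t)-u_B\ge u_S\ge HF(t)$. The second inequality means $t\le\tau$, and $SW$ is increasing. So such a $t$ exists exactly when $t=\tau$ works, that is, when $u_B\le\xi(\tau)$.

\section{Comparative Statics of the Type Distribution}

The proof above uses only that $F$ is continuous and strictly increasing on $[\underline c,\bar c]$. It therefore applies to any other atomless distribution $G$ with that support, and it gives a quick route to NT's comparison of distributions. Recall that $F$ is a mean-preserving spread of $G$ if the means agree and $\E_F[(t-c)^+]\ge\E_G[(t-c)^+]$ for all $t$.

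\begin{prop}[NT, Proposition 4]
If $F$ is a mean-preserving spread of $G$, every pair attainable under $G$ is attainable under $F$.
\end{prop}

\begin{proof}
Fix $u_S\in[L,H]$. We have $(t-c)^+\ge(t-c)T$ for every $t$, with equality at $t=\tau$. Together with (\ref{eq:cutoff}), this gives\footnote{This is the standard conjugacy between the integrated distribution function and the absolute Lorenz curve; see \citet{OR}.}
\[
\gamma\,\xi(\tau)=L\,\E[c]-H\,\E[Tc]=\min_{t\in[\underline c,\bar c]}\Big\{L\,\E[c]+H\,\E[(t-c)^+]-t\,u_S\Big\}.
\]
For each $t$, the expression in braces is at least as large under $F$ as under $G$. So is the bound on $u_B$ in Proposition \ref{prop:bound}.
\end{proof}

\section{Concluding Remarks}

NT's attainable set is easiest to describe one seller payoff at a time. At $u_S=HF(\tau)\ge L$, the types below $\tau$ need discounts worth at least $A(\tau)$ to invest. Sales to the remaining types can finance discounts worth at most $B(\tau)$. The buyer can obtain any payoff between zero and the difference, and no other pattern of investment gives him more.

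The proof also shows that every attainable pair arises in an equilibrium in which the seller, given the buyer's strategy, would lose nothing by discarding her signal. In these equilibria, profiling raises her profit above $L$ only through the investment that it sustains.

\begin{thebibliography}{9}

\bibitem[Bergemann et~al.(2015)]{BBM}
Bergemann, D., B. Brooks, and S. Morris (2015). ``The Limits of Price Discrimination.'' \emph{American Economic Review} 105(3), 921--957.

\bibitem[Gul(2001)]{Gul}
Gul, F. (2001). ``Unobservable Investment and the Hold-Up Problem.'' \emph{Econometrica} 69(2), 343--376.

\bibitem[Ichihashi(2025)]{Ichihashi}
Ichihashi, S. (2025). ``Information and Policing.'' \emph{Journal of Economic Theory}, article 105992.

\bibitem[Neyman and Pearson(1933)]{NP}
Neyman, J., and E. S. Pearson (1933). ``On the Problem of the Most Efficient Tests of Statistical Hypotheses.'' \emph{Philosophical Transactions of the Royal Society A} 231, 289--337.

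\bibitem[Nguyen and Tan(2026)]{NT}
Nguyen, A., and T. Y. Tan (2026). ``Profiling and Endogenous Valuation.'' arXiv:2607.19558.

\bibitem[Ogryczak and Ruszczy\'nski(2002)]{OR}
Ogryczak, W., and A. Ruszczy\'nski (2002). ``Dual Stochastic Dominance and Related Mean-Risk Models.'' \emph{SIAM Journal on Optimization} 13(1), 60--78.

\end{thebibliography}

\end{document}
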